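\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
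\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\hs}{h^{\circ,r,<}_{g;\vec\mu}}
\newcommand{\hm}{h^{\circ,r,\leq}_{g;\vec\mu}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Binomial positivity for dessins d'enfants]{Binomial positivity of the
quasi-polynomials enumerating Grothendieck's dessins d'enfants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasi-polynomials of strictly monotone orbifold Hurwitz
numbers, which enumerate $r$-hypermaps, have non-negative coefficients in the
binomial basis. This holds for every $r$, every genus and every number of
faces, and we determine exactly which coefficients are non-zero. The result
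strengthens a theorem of Kramer, Lewanski and Shadrin. Its proof rests on a
formula for these numbers as integrals of $\psi$-classes over strata of
differentials with simple poles.

In the second part we show that the coefficients are piecewise polynomial in
$r$ and in the residues of the parts modulo $r$, and that their values at
negative arguments give the monotone orbifold Hurwitz numbers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the sign of the coefficients of certain
polynomials in Hurwitz theory. The strictly monotone orbifold Hurwitz number
$\hs$ counts connected genus $g$ covers $F\colon C\to\CP$, unramified outside
$0,1,\infty$, with labelled poles of orders $\mu_1,\dots,\mu_n$ and with all
zeros of order $r$. A cover has weight $1/|\mathrm{Aut}\,F|$. These covers are
also called $r$-hypermaps, or dessins d'enfants; for $r=2$ they are ribbon
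graphs. Their weakly monotone counterparts are denoted by $\hm$, as
in~\cite{KLS}.

Throughout the paper we assume that $\chi:=2g-2+n>0$ and that $r$ divides
$\sum\mu_i$, and we write
\begin{equation}\label{eq:notation}
\mu_i=rk_i+\eta_i,\qquad 1\leq\eta_i\leq r,\qquad
s=(\eta_1+\dots+\eta_n)/r .
\end{equation}
For multi-indices we put $|j|=\sum j_i$, $k!=\prod k_i!$ and
$k^{\underline{j}}=\prod_i k_i(k_i-1)\cdots(k_i-j_i+1)$.

Kramer, Lewanski and Shadrin~\cite[theorem 5.2]{KLS} proved that, for fixed
$\eta$, the numbers $\hs$ and $\hm$ are products of binomial coefficients and
a polynomial in $k$ of degree $3g-3+n$. In the first case, conjectured by Do
and Manescu~\cite{DM}, this means that
\begin{equation}\label{eq:main}
\hs=\prod_{i=1}^n\binom{\mu_i-1}{k_i}\cdot
\sum_{j\in\Z_{\geq0}^n}A_j\,k^{\underline{j}}
\end{equation}
for some rational numbers $A_j$, which depend on $g,r,\eta$ and vanish for
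$|j|>3g-3+n$. (When $\eta_i=r$, our binomial factors differ from those
of~\cite{KLS} by a constant.) We prove that, for all $r\geq2$, \emph{all the
coefficients $A_j$ are non-negative}, and that
\[
A_j>0\quad\Longleftrightarrow\quad
\frac{2g-2+n}{r-1}-s<|j|\leq 3g-3+n .
\]
We call this property binomial positivity. The range is the largest possible
one: the upper bound is the degree, and the lower bound only says that the
Riemann--Hurwitz formula leaves room for a preimage of $1$ when $k=j$.

\subsection{Binomial positivity}
Let us compare this with what is known. Quasi-polynomiality is now understood
through topological recursion, which was proved for hypermaps in~\cite{DOPS},
for monotone orbifold Hurwitz numbers in~\cite{KPS}, and for large families of
weighted Hurwitz numbers in~\cite{ACEH,BDKS}. The recursion gives the existence
of the polynomials, their degree and, by~\cite{Ey}, their leading terms. It
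does not control the signs of the other coefficients. In the monomial basis
both signs occur, and each $A_j$ is a priori an alternating sum of Hurwitz
numbers.

The closest results that we know concern $r=2$. For one face, positivity can
be read from the Harer--Zagier formula~\cite{HZ} or from the bijection of
Chapuy, F\'eray and Fusy~\cite{CFF}. In genus zero, Bouttier, Guitter and
Miermont~\cite{BGM} found explicit expansions in bases of binomial type by
bijective methods. Wang and Yang~\cite{WY} proved non-negativity in a binomial
basis for a different class of Hurwitz numbers, which generalizes the one-part
double Hurwitz numbers.

Our proof is geometric and does not assume quasi-polynomiality. To a cover $F$
we attach the differential $dF/(F-1)$, which has only simple poles and zeros
of order $r-1$. We first show that $\hs$ is an integral of $\psi$-classes over
the stratum of all such differentials. This formula is modelled on the
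Gromov--Witten/Hurwitz correspondence of Okounkov and Pandharipande~\cite{OP},
from which we take the idea of imposing ramification by a section of a jet
bundle; here, however, no completed cycles appear. Integrals of a single
$\psi$-class over strata were studied in~\cite{CSS}. We then map the stratum
to a space of jets over $\Mbar_{g,n}$, and identify $A_j$ with the degree of a
product of nef classes on the image.

We also show that $A_j$ is a piecewise polynomial function of $(\eta,r)$, and
that its value at $(-\eta,-r)$ is, up to an explicit sign, the corresponding
coefficient for $\hm$. Thus both halves of the theorem of~\cite{KLS}, for all
$r$, are governed by one system of polynomials. We do not prove binomial
positivity for $\hm$; see remark~\ref{rem:open}.

\subsection{Organization of the paper}
Section~\ref{sec:strata} deals with strata of differentials and their
degenerations, and section~\ref{sec:jets} with cycles in bundles of jets. In
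section~\ref{sec:psi} we express $\hs$ through $\psi$-classes. The main theorem
is formulated and proved in section~\ref{sec:positivity}. The dependence on
$r$ and the monotone numbers are treated in section~\ref{sec:monotone}.
Appendix~\ref{sec:examples} contains examples.

\section{Strata of differentials}\label{sec:strata}

In this section we recall some standard facts and prove two lemmata on
degenerations. In sections~\ref{sec:strata}--\ref{sec:positivity} we fix
$r\geq2$, $g$, $n$ and $\eta$. With $k\in\Z_{\geq0}^n$ we associate $\vec\mu$
as in~\eqref{eq:notation} and
\[
m=|k|+s,\quad d=rm,\quad V=(r-1)m-\chi,\quad
b_i=(r-1)k_i+\eta_i,\quad l_i=b_i-1 .
\]
A cover counted by $\hs$ has degree $d$, and it has $m$ zeros and $V$
preimages of $1$. We have
\begin{equation}\label{eq:numerics}
\mu_i=k_i+b_i,\qquad \chi+m+V=d=\sum\mu_i,\qquad \sum b_i=(r-1)m+s .
\end{equation}

\subsection{Period coordinates}
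Consider meromorphic differentials on curves of genus $g'$ with $N'$ labelled
points, $2g'-2+N'>0$, which have prescribed orders at these points, at least
one pole, and no other zeros or poles. They form a smooth stack of dimension
$2g'-2+N'$. Local coordinates are given by the periods over the homology of
the complement of the poles, relative to the other labelled
points~\cite{BCGGM2,Bo1}. In particular, the residues are linear in these
coordinates, and the only relation between them is that their sum is zero.

\begin{definition}
Let $\cH_m$ be the stratum of tuples $(C,p,x,q,\omega)$, where $C$ has genus
$g$, the points $p_1,\dots,p_n$, $x_1,\dots,x_m$, $q_1,\dots,q_V$ are
distinct, and
\[
\operatorname{div}\omega=(r-1)\sum x_a-\sum p_i-\sum q_c .
\]
We put $D=\sum x_a$ and $\rho_i=\Res_{p_i}\omega$.
\end{definition}

By~\eqref{eq:numerics}, $\dim\cH_m=d$. By the results of
Boissy~\cite{Bo1,Bo2}, the stratum $\cH_m$ is non-empty if $V\geq1$, and it is
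connected if $V\geq2$, since there are then at least three simple poles.
Connectedness will be used only for strict positivity.

For $V\geq1$, let $\cX$ be a smooth projective compactification of $\cH_m$
with simple normal crossing boundary, to which the map to $\Mbar_{g,n+m+V}$
and the maps $\rho_i$ to $\CP$ extend. It exists after passing to a finite
\'etale cover of $\cH_m$, by~\cite{BP} and resolution of singularities. We
suppress this cover, and divide all integrals by its degree.

\subsection{Degenerations}\label{sec:degenerations}
By a component of a nodal curve we mean the normalization of an irreducible
component. Consider a sequence in $\cH_m$ whose pointed curves converge to a
stable curve $(C,p,x,q)$. Let $\tau_e$ be the smoothing parameter of a node
$e$. After passing to a subsequence, we have the following
picture~\cite{BCGGM1}.

For each component $Z$ there is a sequence of real numbers $a_Z$ such that
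$\exp(a_Z)\,\omega$ converges to a non-zero differential $\omega_Z$ on $Z$.
Away from the nodes, $\omega_Z$ has exactly the prescribed zeros and poles.
For a branch $e$ of a node, lying on $Z$, put $\kappa_e=\ord_e\omega_Z+1$. If
the other branch $e'$ lies on $Z'$, then
\begin{equation}\label{eq:slope}
\kappa_{e'}=-\kappa_e,\qquad a_{Z'}-a_Z=\kappa_e\ell_e,\qquad\text{where}\quad
\ell_e=-\log|\tau_e|+O(1).
\end{equation}
Here we choose $a_Z=a_{Z'}$ whenever the difference is bounded, and $a_Z=0$
whenever $a_Z$ is bounded. If $\kappa_e=0$, the residues at $e$ and $e'$ are
opposite. We call $Z$ \emph{finite} if $a_Z=0$, \emph{small} if
$a_Z\to+\infty$, and \emph{large} if $a_Z\to-\infty$.

For a connected subcurve $E$, let $m_E$ and $V_E$ be the numbers of points
$x_a$ and $q_c$ on $E$, and let $\mu_E=\sum_{p_i\in E}\mu_i$. Let $\partial E$
be the set of branches on $E$ of the nodes that join $E$ to its complement,
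and let $\chi_E=2g_E-2+|\partial E|+\#\{i:p_i\in E\}$, where $g_E$ is the
arithmetic genus. Adding up the degrees of the $\omega_Z$ we get
\begin{equation}\label{eq:degree}
\sum_{e\in\partial E}\kappa_e=\chi_E+V_E-(r-1)m_E .
\end{equation}
The number $N(E)=\chi_E+m_E+V_E$ is additive in $E$ and positive by stability,
and $N(C)=d$.

\subsection{Real-normalized differentials}
Let $K$ denote the dualizing sheaf. Let $\cA\to\cX$ be the affine bundle, of
rank $g$, of sections $\varphi$ of $K(\sum p_i+D)$ with residues $-\mu_i$ at
$p_i$ and $r$ at each $x_a$. On a smooth curve exactly one such $\varphi$ has
purely imaginary periods. It is called real-normalized.

Give the edges of the dual graph of a stable curve positive lengths $\ell_e$.
Up to a constant, there is a unique function $U$ on this metric graph, linear
on the edges, whose outgoing slopes $u_e(\ell)$ satisfy
\begin{equation}\label{eq:flow}
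\sum_{e\in Z}u_e=rm_Z-\mu_Z\qquad\text{for all }Z .
\end{equation}
The $u_e(\ell)$ are the currents in an electrical network. They are bounded
rational functions of $\ell$, homogeneous of degree zero. The next lemma is a
case of a theorem of Grushevsky, Krichever and Norton~\cite{GKN}.

\begin{lemma}\label{lem:kirchhoff}
Along a degenerating sequence the real-normalized differentials stay bounded
in $\cA$. If they converge to $\varphi$, then $\varphi$ has imaginary periods
on each component, and $\Res_e\varphi=-\lim u_e(\ell)$.
\end{lemma}

\begin{proof}
Let $\iota$ be a real solution of~\eqref{eq:flow} with $\iota_{e'}=-\iota_e$.
On $C$, and hence on all nearby curves, there is a unique
$\varphi(\iota)\in\cA$ with periods $-2\pi\sqrt{-1}\,\iota_e$ over the
vanishing cycles and imaginary periods over fixed symplectic bases of the
components. It is continuous in the curve and affine in $\iota$. The
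real-normalized differential has this form. The real part of its period over a
loop $\gamma$ of the dual graph vanishes, and it equals
$\sum_{e\in\gamma}\iota_e\ell_e+O(1+|\iota|)$. The difference
$\delta=\iota-u(\ell)$ is a real cycle of the graph, so
$\sum\delta_eu_e\ell_e=0$ and
\[
\sum_e\delta_e^2\,\ell_e=\sum_e\delta_e\iota_e\ell_e
=O\big(|\delta|(1+|\delta|)\big).
\]
Since all $\ell_e\to\infty$, we get $\delta\to0$.
\end{proof}

\subsection{A dimension estimate}
Fix values of $\rho_1,\dots,\rho_n$ that are linearly independent over $\Q$,
and consider a degeneration with these residues. A \emph{tail} $T_i$ at $p_i$
is either empty, or a connected subcurve of genus zero that contains $p_i$,
contains no other $p_{i'}$, and meets its complement in one node. Tails at
different points are disjoint, as $\chi>0$.

Suppose that a tail is chosen at each $p_i$, and that it contains $t_i$ of the
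points $x_a$ and $w_i$ of the points $q_c$. Let $\hat C$ be the curve obtained
by removing the tails. Let $p_i'\in\hat C$ be the point where $T_i$ is
attached, or $p_i$ itself if $T_i$ is empty, and let $Z_i$ be its component.
We consider four types of indices:
\begin{enumerate}
\item[(a)] $Z_i$ is finite, $w_i=(r-1)t_i$, and $\omega_{Z_i}$ has a simple
pole with residue $\rho_i$ at $p_i'$;
\item[(b)] $Z_i$ is finite, $w_i\geq b_i$ and $(r-1)t_i\geq b_i$;
\item[(c)] $Z_i$ is small and $w_i\geq b_i$;
\item[(d)] $Z_i$ is large and $(r-1)t_i\geq b_i$.
\end{enumerate}

\begin{lemma}\label{lem:dimension}
Consider the degenerations with fixed discrete data in which every index is
assigned one of these types. The components $Z_i$ with $i$ of type
\textup{(a)}, together with their special points and the differentials
$\omega_{Z_i}$, depend on at most
\[
\sum_{i\text{ of type \textup{(a)}}}(\mu_i-rt_i-1)
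\]
parameters. The bound is strict unless all indices are of type \textup{(a)}
and $\hat C$ is smooth.
\end{lemma}

A negative bound means that there is no such degeneration.

\begin{proof}
Cut $C$ into pieces of three kinds: the finite components of $\hat C$; the
tails attached to them; and the maximal connected unions of small components,
or of large components, of $\hat C$, each taken with its tails.

A tail of type (a) has $N=t_i+w_i=rt_i$. A tail of type (b) has $t_i>k_i$, so
$N>\mu_i$. We claim that $N(E)>\mu_E$ for a piece $E$ of the third kind. This
is clear if $E$ contains no $p_i$. Otherwise $\chi_E\geq0$. If $E$ is small,
then $\kappa_e<0$ on $\partial E$, and if $E$ is large, then $\kappa_e>0$
there. So~\eqref{eq:degree} gives, respectively,
\[
(r-1)m_E\geq\chi_E+V_E\geq\sum_{p_i\in E}b_i,\qquad
\chi_E+V_E\geq(r-1)m_E\geq\sum_{p_i\in E}b_i .
\]
In both cases $m_E>\sum_{p_i\in E}k_i$ and
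$\chi_E+V_E\geq\sum_{p_i\in E}b_i$, which proves the claim.

Let $Z$ run over the distinct components $Z_i$ with $i$ of type (a). Since
$N(C)=\sum\mu_i$, we obtain
\[
\sum_ZN(Z)\leq\sum_{i\text{ of type (a)}}(\mu_i-rt_i),
\]
with equality only if all indices are of type (a) and these components exhaust
$\hat C$. The left hand side is the dimension of the product of the strata
that contain the $\omega_Z$. The conditions $\Res_{p_i'}\omega_{Z_i}=\rho_i$
are either inconsistent or independent, since otherwise we would get a
rational relation between the $\rho_i$. This gives the bound.

Finally, suppose that equality holds above and that $\hat C$ has a node. The
residues at its branches are opposite. Every component carries some $p_i'$, so
a linear dependence between this condition and the previous ones would again
give a non-trivial rational relation between the $\rho_i$. Hence the dimension
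drops by one more.
\end{proof}

\section{Bundles of jets}\label{sec:jets}

In this section we prove a positivity statement and a vanishing statement for
cycles in bundles of jets. Chow groups have rational coefficients.

Let $L_i$ be the cotangent line bundle at $p_i$ on $\Mbar_{g,n}$. We put
$\psi_i=c_1(L_i)$ and $\psi^j=\prod\psi_i^{j_i}$. The class $\psi_i$ is nef,
and it is big on every subvariety that meets $\M_{g,n}$~\cite{Keel}. A product
of nef and big classes is positive, so every $\psi$-monomial of the right
degree is positive on such a subvariety.

Let $B_m$ be the $m$-th fibre power of the universal curve over $\Mbar_{g,n}$.
It parametrizes stable curves $(C,p)$ with arbitrary points $x_1,\dots,x_m$.
The divisor $D$ is Cartier near each $p_i$. The loci
$\Delta_{ia}=\{x_a=p_i\}$ are Cartier divisors, and
\begin{equation}\label{eq:delta}
\Delta_{ia}(\Delta_{ia}+\psi_i)=0,\qquad
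\Delta_{ia}\Delta_{i'a}=0\quad(i\neq i').
\end{equation}
We put $\Delta_i=\sum_a\Delta_{ia}=c_1(\cO(D)|_{p_i})$.

\begin{definition}
Let $\Lambda$ be $K(p_i)$ or $\cO(D)$, and let $\fm$ be the ideal of $p_i$. We
denote by $\Gen_{i,c}(\Lambda)$ the bundle of generators of $\Lambda$ at
$p_i$, taken modulo $\fm^{c+1}$ and up to a constant factor.
\end{definition}

This bundle has rank $c$, and it is a tower of torsors under
$L_i,L_i^2,\dots,L_i^c$. Let $\sT=\prod_i\sT_i$ be a fibre product of such
bundles over $B=B_m$ or $B=\Mbar_{g,n}$, where $\sT_i$ collects the factors at
$p_i$. Flat pull-back from $A_*(B)$ to $A_*(\sT)$ is an isomorphism, and we
denote its inverse by $0^!$. It commutes with proper push-forward in the base.
For a class $\alpha$ of dimension $\rk\sT+|j|$ we put
\[
\Phi_j(\alpha)=\int_B\psi^j\cap0^!\alpha .
\]

\subsection{Positivity}
The following is an elementary case of the positivity of cone classes,
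cf.~\cite[chapter 12]{Ful}.

\begin{lemma}\label{lem:positive}
Let $B=\Mbar_{g,n}$. Let $W\subset\sT$ be an irreducible subvariety of
dimension $\rk\sT+|j|$ that does not lie over the boundary. Then
$\Phi_j[W]>0$.
\end{lemma}

\begin{proof}
Consider first one torsor $\pi$ under a line bundle $L$, and compactify it by
a section $H$ at infinity. The class $H+c_1(L)$ has degree one on the fibres
and is trivial on $H$. Hence
$0^![W]=\pi_*\big((H+c_1(L))\cap[\overline W]\big)$. Let $W'$ be the closure of
$\pi(W)$. If $W=\pi^{-1}(W')$, this class is $[W']$. Otherwise it is a
positive multiple of $c_1(L)\cap[W']$ plus an effective cycle.

Going down the tower, we find that $0^![W]$ is a positive linear combination
of $\psi$-monomials capped with subvarieties of $B$. One of these subvarieties
is the closure of the image of $W$. Its contribution to $\Phi_j[W]$ is
positive, and the other contributions are non-negative.
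\end{proof}

\subsection{Negligible sets}

\begin{definition}
Let $B=B_m$. A subset of $\sT$ is \emph{$j$-negligible} if it is a finite
union of subsets of the following kind. The dual graph of $(C,p)$ is fixed,
and each $x_a$ is assigned to a fixed component that contains it. Moreover,
for some $I\subset\{1,\dots,n\}$, the components that carry the $p_i$,
$i\in I$, with their special points and their points $x_a$, together with the
elements of $\sT_i$, $i\in I$, depend on fewer than
$\sum_{i\in I}(\rk\sT_i+j_i)$ parameters.
\end{definition}

\begin{lemma}\label{lem:negligible}
$\Phi_j$ vanishes on cycles supported on a $j$-negligible set.
\end{lemma}

\begin{proof}
Let $W$ be an irreducible component of such a cycle. One of the subsets in the
definition is dense in $W$. Consider the corresponding gluing map
$B'\times B''\to B_m$. Its source is the product, over the vertices of the
graph, of fibre powers of universal curves, and $B'$ collects the vertices
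that carry the $p_i$, $i\in I$. This map is finite, so we may replace $W$ by a
lift.

Apply $0^!$ for the factors $\sT_i$, $i\notin I$, and multiply by
$\prod_{i\notin I}\psi_i^{j_i}$. We get a class of dimension
$\sum_{i\in I}(\rk\sT_i+j_i)$, supported on the closure of the image of $W$ in
$\prod_{i\in I}\sT_i$. For $i\in I$, both $\sT_i$ and $\psi_i$ are pulled back
from $B'$. So we can push this class forward along $B''$, and the result
vanishes for dimensional reasons.
\end{proof}

\section{\texorpdfstring{$\psi$}{Psi}-classes for strictly monotone orbifold
Hurwitz numbers}\label{sec:psi}

In this section we express $\hs$ as an integral over $\cX$. Let $\hat\psi_i$
be the cotangent class at $p_i$, pulled back from $\Mbar_{g,n+m+V}$.

\begin{proposition}\label{prop:psi}
For $V\geq1$ we have
\[
\hs=\frac{1}{m!\,V!}\int_{\cX}\prod_{i=1}^n
(\mu_i-1)!\;\hat\psi_i^{\,\mu_i-1}\,\rho_i^*[\mathrm{pt}] .
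\]
\end{proposition}

\begin{proof}
Near the section $p_i$ of the stable family over $\cA$, the divisor of the
function $\varphi/\omega$ is pulled back from the base. Hence its logarithmic
differential along the fibres is regular there. Therefore
\[
\sigma=\big(\rho_i+\mu_i,\ \ d\log(\varphi/\omega)\bmod\fm^{\mu_i-1}
\big)_{i=1}^n
\]
is a section, over $\cA$, of the bundle
$\bigoplus_i\big(\rho_i^*\cO(1)\oplus K|_{(\mu_i-1)p_i}\big)$. This bundle has
rank $d$, and its Euler class is the integrand. Let $W$ be the zero scheme of
$\sigma$. Let $\Gamma\subset\cA$ be the graph of the real-normalized
differential over $\cH_m$. By lemma~\ref{lem:kirchhoff}, its closure
$\overline\Gamma$ in the classical topology is compact. We compute the
integral by intersecting $W$ with $\overline\Gamma$.

\smallskip
\emph{Step 1: $\overline\Gamma$ is a cycle.} Near a boundary stratum of $\cX$
of codimension $c$, each $\tau_e$ is a unit times a monomial in the $c$ local
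equations of the boundary. So we can take the $\ell_e$ to be linear forms in
$c$ variables. By homogeneity, the limits of $u(\ell)$ lie in a semi-algebraic
set of dimension at most $c-1$. By lemma~\ref{lem:kirchhoff}, the part of
$\overline\Gamma$ over this stratum has real dimension at most
$2(d-c)+c-1\leq2d-2$. Thus $\overline\Gamma$ has a fundamental class in
Borel--Moore homology, and this class maps to $[\cX]$ in
$H_{2d}(\cA)=H_{2d}(\cX)$. Consequently, if $W\cap\overline\Gamma$ is a finite
subset of $\Gamma$, the integral is the sum of the indices of the zeros of
$\sigma|_\Gamma$.

\smallskip
\emph{Step 2: zeros on $\Gamma$.} At a point of $W$ over $\cH_m$, the function
$G=1-\varphi/\omega$ has polar divisor $rD$ and vanishes to order at least
$\mu_i$ at $p_i$. Hence $F=1/G$ has divisor $rD-\sum\mu_ip_i$, and
$\varphi-dF/F$ is holomorphic. On $\Gamma$ this difference has imaginary
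periods, so it is zero, and
\[
\omega=\frac{\varphi}{1-G}=\frac{dF}{F-1}.
\]
It follows that $F$ is unramified outside $0,1,\infty$, and that the $q_c$ are
the preimages of $1$. Conversely, every cover counted by $\hs$, with a
labelling of the $x_a$ and the $q_c$, gives a zero of $\sigma|_\Gamma$. So the
weighted number of zeros is $m!\,V!\,\hs$.

We now compute their indices. A tangent vector to $W$ at such a zero is a
family over $\C[\epsilon]/(\epsilon^2)$. In this family $F$ is defined as
before, and $\varphi=dF/F+\epsilon\alpha$ with $\alpha\in H^0(C,K)$. The
variation of the periods of $\varphi$ is the class of $\alpha$. If $\alpha=0$,
then $\omega=d\log(F-1)$ in the family. Since $F(x_a)=0$, all period
coordinates of $\omega$ are then constant, so the tangent vector is zero.

As $\dim W\geq g$, we conclude that $W$ is smooth of dimension $g$ at this
point, and that the variation of the periods of $\varphi$ identifies its
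tangent space with $H^0(C,K)$. The same is true for a fibre of $\cA$. Now
$\Gamma$ is defined by the vanishing of the real parts of the periods. So it
meets $W$ transversally, and with the same sign as it meets a fibre. The index
is $+1$.

\smallskip
\emph{Step 3: there are no other zeros.} Suppose that a sequence in $\Gamma$
converges to a point of $W$, with stable curve $C$ and differential $\varphi$.
We use the notation of section~\ref{sec:degenerations}. Since
$\rho_i\to-\mu_i$, the components that carry the $p_i$ are finite. On a finite
component put $G_Z=1-\varphi/\omega_Z$.

Take a term far enough in the sequence. Extend the numbers $a_Z$ to a function
$a$ on the metric graph, linear on the edges. By~\eqref{eq:slope} its slopes
are the $\kappa_e$. The function
\[
\Theta=U+\max(a,0)
\]
is convex on each edge. We examine its outgoing slopes at a vertex $Z$,
using~\eqref{eq:degree} and~\eqref{eq:flow}.
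\begin{itemize}
\item If $Z$ is small, their sum is $rm_Z+\sum\kappa_e=N(Z)>0$.
\item If $Z$ is large, their sum is $rm_Z\geq0$.
\item If $Z$ is finite and $G_Z\neq0$, their sum is
$rm_Z-\mu_Z+\sum\max(\kappa_e,0)$. This is non-negative, because $G_Z$ has at
least $\mu_Z$ zeros and at most $rm_Z+\sum\max(\kappa_e,0)$ poles.
\item If $Z$ is finite and $G_Z=0$, then $\varphi=\omega_Z$ on $Z$. So $Z$
carries no $x_a$ and no $q_c$, and $\sum\kappa_e=N(Z)>0$. Choose $e$ with
$\kappa_e\geq1$. Then $\Res_e\varphi=0$, and by lemma~\ref{lem:kirchhoff} the
slope of $\Theta$ along $e$ is $\kappa_e+o(1)>0$.
\end{itemize}
At a vertex where $\Theta$ is maximal no slope is positive. So this vertex is
of the second or third kind, and all its slopes vanish. By convexity $\Theta$
is constant on the adjacent edges, and hence on the whole graph. It follows
that all vertices are of the second or third kind. Therefore $a\leq0$ and $U$
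is constant. Thus $rm_Z=\mu_Z$ for all $Z$, the differential $\varphi$ has no
residues at the nodes, and $\kappa_e\leq0$ on finite components.

A finite component has $m_Z>0$, since otherwise $\sum\kappa_e=N(Z)>0$. The
argument of step 2 now applies to it. It gives $\omega_Z=dF/(F-1)$, where the
poles of $F$ are the points $p_i\in Z$. If $Z$ has a branch $e$ of a node,
then $\omega_Z$ has a pole at $e$. This pole must be simple, with positive
residue. So the other branch also lies on a finite component, and its residue
is positive as well. But the two residues are opposite. Hence $C$ is smooth,
and the limit point lies in $\Gamma$.
\end{proof}

\section{Positivity results}\label{sec:positivity}

In this section we give a geometric definition of the coefficients $A_j$ and
prove binomial positivity. Fix a very general $\rho\in\C^n$, the same for all
$k$. Let $\cH_{m,\rho}\subset\cX_\rho$ be the fibres of $\cH_m\subset\cX$ over
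$\rho$. They are smooth of dimension $d-n$, and the first is dense in the
second. The space $\cH_{m,\rho}$ is non-empty if and only if $V\geq1$.

\begin{definition}
Let $\sJ_k=\prod_i\Gen_{i,l_i}(K(p_i))$, a bundle over $\Mbar_{g,n}$. Let
$Y_k\subset\sJ_k\times_{\Mbar_{g,n}}B_m$ be the closure of the image of
$\cH_{m,\rho}$ under the map that records $(C,p,x)$ and the jets of $\omega$
at the points $p_i$. We put
\[
A_k=\frac{1}{m!}\,\Phi_k[Y_k].
\]
\end{definition}

This makes sense because $\dim Y_k=d-n=\sum(l_i+k_i)$, see
lemma~\ref{lem:smooth}.

\begin{theorem}[Binomial positivity for strictly monotone orbifold Hurwitz
numbers]\label{thm:main}
Let $r\geq2$ and $2g-2+n>0$. For all $k\in\Z_{\geq0}^n$ we have
\[
\hs=\prod_{i=1}^n\binom{\mu_i-1}{k_i}\cdot\sum_jA_j\,k^{\underline{j}} .
\]
The coefficient $A_j$ is strictly positive if
\begin{equation}\label{eq:range}
(r-1)(|j|+s)>2g-2+n\qquad\text{and}\qquad|j|\leq3g-3+n,
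\end{equation}
and it is zero otherwise. For $|j|=3g-3+n$ we have
\begin{equation}\label{eq:top}
A_j=r^g(r-1)^{3g-3+n+s}\int_{\Mbar_{g,n}}\psi^j .
\end{equation}
\end{theorem}

\begin{remark}
It follows that all iterated forward differences in $k$ of
$\hs/\prod\binom{\mu_i-1}{k_i}$ are non-negative. It also follows that
\[
\hs\geq r^g(r-1)^{3g-3+n+s}\prod_{i=1}^n\binom{\mu_i-1}{k_i}
\sum_{|j|=3g-3+n}k^{\underline{j}}\int_{\Mbar_{g,n}}\psi^j .
\]
This inequality holds for all $g$ and $\vec\mu$, with no error term, and it is
asymptotically sharp when $g,n,r$ are fixed and $|k|\to\infty$.
\end{remark}

\subsection{The varieties \texorpdfstring{$Y_k$}{Yk}}
We begin with two lemmata. Let $S=(S_1,\dots,S_n)$ be disjoint subsets of
$\{1,\dots,m\}$ with $|S_i|\leq k_i$, and put $j_i=k_i-|S_i|$. The locus
$\Delta_S=\bigcap_i\bigcap_{a\in S_i}\Delta_{ia}$ is a copy of $B_{|j|+s}$.
Truncation of jets gives a map $\sJ_k\to\sJ_j$. Let $Y_S$ be the preimage of
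$Y_j$ under this map, considered as a variety over $\Delta_S$.

\begin{lemma}\label{lem:smooth}
The map $\cH_{m,\rho}\to Y_k$ has degree $V!$. Over $\M_{g,n}$, the variety
$Y_k$ is the zero scheme of a regular section of the vector bundle $\cR$ with
fibre
\[
H^1\big(C,\ K^{-1}\big((r-1)D-\textstyle\sum(b_i+1)p_i\big)\big),
\]
and the scheme-theoretic intersection of $Y_k$ with $\Delta_S$ is $Y_S$.
\end{lemma}

\begin{proof}
By~\eqref{eq:numerics}, the line bundle in the statement has degree
$-\chi-s<0$. So $\cR$ is a vector bundle of rank $3g-3+n+s$.

Take a point of $\sJ_k$, normalize its $i$-th generator to have residue
$\rho_i$, and invert it. We get a section of $K^{-1}(-p_i)$ modulo
$\fm^{b_i}$. Map it to the line bundle $\Lambda=K^{-1}((r-1)D-\sum p_i)$,
which has degree $V$. The connecting homomorphism then gives a section of
$\cR$. Its zero scheme $Y'$ parametrizes the points for which these jets
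extend to a global section $v$ of $\Lambda$, and such a $v$ is unique. All
components of $Y'$ have dimension at least $m+\sum l_i-s=d-n$.

Consider the open part of $Y'$ where the $p_i$, the $x_a$ and the $V$ zeros of
$v$ are all distinct. The formula $\omega=1/v$ identifies it with the quotient
of $\cH_{m,\rho}$ by the permutations of the $q_c$. In particular it is smooth
of dimension $d-n$. We show that its complement has smaller dimension.

Let $t_i$ and $w_i$ be the multiplicities of $p_i$ in $D$ and in the zero
divisor of $v$. If $(r-1)t_i<b_i$, then $w_i=(r-1)t_i$, the differential $1/v$
has residue $\rho_i$ at $p_i$, and $v$ determines the $i$-th jet up to $w_i$
parameters. Let $n'$ be the number of such indices. By~\eqref{eq:numerics} we
have $n'\geq1$, so $v\neq0$. For the other indices $w_i\geq b_i$, and the jet
has $l_i\leq w_i-1$ parameters. By period coordinates, $(C,p,x,1/v)$ depends
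on at most $d-\sum(t_i+w_i)-n'$ parameters, and on fewer if any further points
coincide. The total is at most $d-n-\sum t_i$, and it equals $d-n$ only on the
open part.

Thus the section is regular, and $Y'$ is a generically reduced local complete
intersection. So it is reduced and coincides with $Y_k$ over $\M_{g,n}$.
Finally, on $\Delta_S$ the bundle $\cR$ and its section are the pull-backs of
the corresponding objects for $j$, because replacing $k_i$ by $j_i$ lowers
$b_i$ by $(r-1)|S_i|$.
\end{proof}

\begin{lemma}\label{lem:types}
Every point of $Y_k$ is the limit of a degeneration in which each index is of
one of the types \textup{(a)--(d)}, where $T_i$ is the subcurve contracted to
$p_i$ when $x$ and $q$ are forgotten. For $i$ of type \textup{(a)}, the
differential $\omega_{Z_i}$ determines the $i$-th jet up to $(r-1)t_i$
parameters.
\end{lemma}

\begin{proof}
Approach the point by a sequence from $\cH_{m,\rho}$. Let $y$ be a local
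coordinate at $p_i$ on the universal curve over $\Mbar_{g,n}$. Then
\[
\omega=\lambda\,u(y)\,\frac{f_x(y)^{r-1}}{f_q(y)}\,\frac{dy}{y},\qquad
\lambda=\exp(-a_{Z_i}).
\]
Here $u$ converges to a unit, and the monic polynomials $f_x$ and $f_q$
converge to $y^{t_i}$ and $y^{w_i}$. Convergence of the jets means that
\[
\lambda\,u\,f_x^{\,r-1}\equiv P\,f_q\pmod{y^{b_i}}
\]
for a convergent sequence of polynomials $P$ with $P(0)=\rho_i$. If
$\lambda\to0$, we get $w_i\geq b_i$, which is type (c). If $\lambda\to\infty$,
we get $(r-1)t_i\geq b_i$, which is type (d). If $\lambda=1$, then either both
inequalities hold, which is type (b), or $w_i=(r-1)t_i<b_i$ and in the limit
$u\equiv P$ modulo $y^{b_i-w_i}$. This last case is type (a), and the
congruence gives the statement on the jet.
\end{proof}

\subsection{The binomial expansion}
We prove the first assertion of theorem~\ref{thm:main}. If $V\leq0$, both
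sides vanish, so let $V\geq1$. Since $\mu_i-1=k_i+l_i$,
proposition~\ref{prop:psi} gives
\begin{equation}\label{eq:start}
P(k):=\frac{\hs}{\prod_i\binom{\mu_i-1}{k_i}}
=\frac{1}{m!\,V!}\int_{\cX_\rho}\prod_ik_i!\,l_i!\,\hat\psi_i^{\,k_i+l_i}.
\end{equation}
The idea is to read the integrand as the Euler class of two jet bundles at
each $p_i$, one for $\omega$ and one for $D$. Let
$\sD_k=\prod_i\Gen_{i,k_i}(\cO(D))$, and let $\sT$ be the fibre product of
$\sJ_k$ and $\sD_k$, a bundle over $B_m$ with $\rk\sT_i=\mu_i-1$. The jets of
$\omega$ and of the canonical section $1_D$ of $\cO(D)$ define a map
$\cH_{m,\rho}\to\sT$. Let $\tilde Y$ be the closure of its image.

\smallskip
\emph{Step 1: $P(k)=\Phi_0[\tilde Y]/m!$.} Pull $\sT$ back to $\cX_\rho$, and
denote the universal generators of $K(p_i)$ and $\cO(D)$ by $e_i$ and $e_i'$.
As in the proof of proposition~\ref{prop:psi},
\[
\big(d\log(\omega/e_i)\bmod\fm^{l_i},\ \
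d\log(1_D/e_i')\bmod\fm^{k_i}\big)_{i=1}^n
\]
is an everywhere defined section of
$\bigoplus_i(K|_{l_ip_i}\oplus K|_{k_ip_i})$, where the jets are taken on the
stable curve $(C,p,x,q)$. The Euler class of this bundle is the integrand
of~\eqref{eq:start}.

Call $i$ \emph{bad} at a point of $\cX_\rho$ if the component $R$ that carries
$p_i$ is contracted when $x$ and $q$ are forgotten. Over the open set where no
index is bad, the zero scheme is the graph of the jets of $\omega$ and $1_D$.
So the localized Euler class pushes forward to $V!\,[\tilde Y]$ plus a cycle
supported on the images of the zeros that have a bad index. By
lemma~\ref{lem:negligible}, it suffices to show that these images form a
$0$-negligible set.

If $i$ is not bad, take $T_i$ empty. Then $i$ is of type (a), and the element
of $\sT_i$ is determined by $Z_i$, its special points and $\omega_{Z_i}$.

If $i$ is bad, choose a coordinate $z$ on $R$ with $z=0$ at $p_i$ and
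$z=\infty$ at the node that leads to the non-contracted components. Let $T_i$
be the tail cut off by this node. The component $R$ is finite, and
\[
\omega_R=\rho_i\,\frac{f_x(z)^{r-1}}{f_q(z)}\,\frac{dz}{z}.
\]
Here $f_x$ and $f_q$ have constant term $1$ and degrees $t_i$ and $w_i$. Their
roots are the projections to $R$ of the points $x_a$ and $q_c$ on $T_i$. By
stability $t_i+w_i>0$. On $R$ the two logarithmic differentials are
$d\log(f_x^{r-1}/f_q)$ and $d\log f_x$. So at a zero of the section
\[
f_q\equiv f_x^{\,r-1}\pmod{z^{b_i}},\qquad f_x\equiv1\pmod{z^{k_i+1}} .
\]
At $z=\infty$ we have $\kappa=w_i-(r-1)t_i$. If $\kappa>0$, then $Z_i$ is
small, and the first congruence forces $w_i\geq b_i$: this is type (c). If
$\kappa<0$, we get type (d) in the same way. If $\kappa=0$, then $t_i>0$, and
the second congruence forces $t_i>k_i$. In this case either $w_i\geq b_i$,
which is type (b), or $f_q=f_x^{r-1}$, which is type (a) with
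$\mu_i-rt_i-1<0$.

Let $I$ be the set of indices that are not bad. If there is a bad index,
lemma~\ref{lem:dimension} leaves fewer than $\sum_{i\in I}(\mu_i-1)$
parameters, as required.

\smallskip
\emph{Step 2: removing the jets of $D$.} We claim that
\begin{equation}\label{eq:step2}
\Phi_0[\tilde Y]=\int_{B_m}\prod_{i=1}^n\prod_{c=1}^{k_i}(\Delta_i+c\,\psi_i)
\cap0^![Y_k].
\end{equation}
The product is the Euler class of $\bigoplus_iK(D)|_{k_ip_i}$, where the jets
are now taken on $(C,p)$. On the pull-back of $\sD_k$ to $Y_k$ this bundle has
the section $\big(e_i'\,d(1_D/e_i')\big)_i$. If $p_i$ has multiplicity
$t_i\geq1$ in $D$, the $i$-th entry has order exactly $t_i-1$. So at a zero of
the section each $t_i$ is either $0$ or greater than $k_i$.

Where all $t_i$ vanish, the zero scheme is the graph of the jets of $1_D$, and
its closure is $\tilde Y$. At any other zero apply lemma~\ref{lem:types}, and
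let $I$ be the set of indices of type (a) with $t_i=0$. For $i\in I$ the
element of $\sT_i$ is determined, as in step 1. There is an index outside $I$,
and every such index either is not of type (a) or has $\mu_i-rt_i-1<0$. By
lemma~\ref{lem:dimension} these zeros form a $0$-negligible set. This
proves~\eqref{eq:step2}.

\smallskip
\emph{Step 3: expanding the product.} We have
\begin{equation}\label{eq:expand}
\prod_{c=1}^{k_i}(\Delta_i+c\,\psi_i)
=k_i!\sum_{|S_i|\leq k_i}\psi_i^{\,k_i-|S_i|}\prod_{a\in S_i}\Delta_{ia}.
\end{equation}
Indeed, by~\eqref{eq:delta} it is enough to check this when $\psi_i=1$, some
number $t$ of the $\Delta_{ia}$ are equal to $-1$, and the others are zero.
Then it reads
$(-1)^{k_i}\binom{t-1}{k_i}=\sum_{c\leq k_i}(-1)^c\binom{t}{c}$. In the
product over $i$ only disjoint sets $S_i$ contribute. Hence
\[
P(k)=\frac{k!}{m!}\sum_S\Phi_j\big(\Delta_S\cdot[Y_k]\big),\qquad
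j_i=k_i-|S_i| .
\]

By lemma~\ref{lem:smooth}, the class $\Delta_S\cdot[Y_k]$ is $[Y_S]$ plus a
cycle supported on the part of $Y_k\cap\Delta_S$ over singular curves. At a
point of this part apply lemma~\ref{lem:types}, and let $I$ be the set of
indices of type (a). The curve $\hat C$ is singular and $t_i\geq|S_i|$. By
lemma~\ref{lem:dimension}, the number of parameters, including the jets, is
smaller than
\[
\sum_{i\in I}\big(\mu_i-rt_i-1+(r-1)t_i\big)
=\sum_{i\in I}(l_i+k_i-t_i)\leq\sum_{i\in I}(l_i+j_i).
\]
So this part is $j$-negligible, and
$\Phi_j(\Delta_S\cdot[Y_k])=\Phi_j[Y_j]=(|j|+s)!\,A_j$. A given $j$ arises
from $m!/\big((|j|+s)!\,(k-j)!\big)$ choices of $S$. Therefore
\[
P(k)=\sum_{j\leq k}\frac{k!}{(k-j)!}\,A_j=\sum_jA_j\,k^{\underline{j}} .
\]

\subsection{The coefficients}
We prove the remaining assertions of theorem~\ref{thm:main}. If the first
inequality in~\eqref{eq:range} fails, then $Y_j$ is empty. If the second one
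fails, then $\psi^j=0$. In both cases $A_j=0$. In general, push $[Y_j]$
forward to $\sJ_j$ and apply lemma~\ref{lem:positive}. We find that
$A_j\geq0$, and that
\begin{equation}\label{eq:criterion}
A_j>0\iff\text{some component of $Y_j$ has generically finite projection to
$\sJ_j$.}
\end{equation}

Let $|j|=3g-3+n$, so that $m=|j|+s=\rk\cR\geq g$. By lemma~\ref{lem:smooth},
\[
A_j=\int_{\Mbar_{g,n}}\psi^j\cdot\int_{\mathrm{Sym}^mC}c_m(\cR)
\]
for a general $(C,p)$. Let $\xi$ be the class of the divisors through a fixed
point of $C$, and let $\theta$ be the pull-back of the theta class. Then
$\int\theta^c\xi^{m-c}=g!/(g-c)!$, and the Grothendieck--Riemann--Roch formula
gives $\ch\cR=e^{(r-1)\xi}\big(m+(r-1)^2\theta\big)$,
see~\cite[chapter VIII]{ACGH}. Hence
\[
c(\cR)=\big(1+(r-1)\xi\big)^m\exp\frac{(r-1)^2\theta}{1+(r-1)\xi},\qquad
\int c_m(\cR)=\sum_{c=0}^g\binom gc(r-1)^{m+c}.
\]
The last sum is $r^g(r-1)^m$. This proves~\eqref{eq:top}, and in particular
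$A_j>0$ in the top degree.

For the other degrees we use descending induction on $|j|$. Let $j$
satisfy~\eqref{eq:range} with $|j|<3g-3+n$, and put $k=j+(1,0,\dots,0)$. By
induction $A_k>0$. The number $V$ associated with $k$ is at least $2$, so
$\cH_m$ is irreducible. By~\eqref{eq:criterion}, the map
$\cH_m\to\C^n\times\sJ_k$ given by residues and jets has an isolated point in
some fibre, so it is generically finite. As $\rho$ is very general,
\emph{every} component of $Y_k$ has generically finite projection to $\sJ_k$.

We now work over $\M_{g,n}$, where this projection is proper and $\Delta_1$ is
relatively ample. By lemma~\ref{lem:smooth}, each $Y_k\cap\Delta_{1a}$ is the
preimage of $Y_j$ under $\sJ_k\to\sJ_j$, and it is non-empty. On the
normalization of a component of $Y_k$ that meets it, $\Delta_1$ is a non-zero,
effective, relatively nef Cartier divisor. By the negativity
lemma~\cite[lemma 3.39]{KM}, such a divisor cannot be exceptional for a proper
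birational morphism of normal varieties. We apply this to the Stein
factorization of the projection. It follows that some component of some
$Y_k\cap\Delta_{1a}$ has generically finite projection to $\sJ_k$. Then the
corresponding component of $Y_j$ has generically finite projection to $\sJ_j$,
and $A_j>0$ by~\eqref{eq:criterion}. Theorem~\ref{thm:main} is proved. \qed

\section{Dependence on \texorpdfstring{$r$}{r} and monotone orbifold Hurwitz
numbers}\label{sec:monotone}

In this section we let $r$ and $\eta$ vary. The argument combines the operator
formulae of~\cite{KLS} with Johnson's commutation algorithm~\cite{Joh}, which
was applied to monotone and strictly monotone double Hurwitz numbers
in~\cite{HKL}.

Fix $g$, $n$ and $s$. For $\eta\in\R_{>0}^n$ put $r=|\eta|/s$. The walls
$\sum_{i\in I}\eta_i\in r\Z$, where $I$ is a proper non-empty subset of
$\{1,\dots,n\}$, divide $\R_{>0}^n$ into finitely many open cones, which we
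call chambers.

\begin{theorem}\label{thm:monotone}
For each chamber $\fc$ there are polynomials $A_j^{\fc}(\eta)$ with the
following property. Let $\eta$ be a point of the closure of $\fc$ such that
$r$ and the $\eta_i$ are integers and $1\leq\eta_i\leq r$. Then
$A_j=A_j^{\fc}(\eta)$ if $r\geq2$, and for all $r\geq1$
\[
\hm=\prod_{i=1}^n\binom{\mu_i+k_i}{k_i}\cdot
\sum_{|j|\leq3g-3+n}(-1)^{n+s-1}A_j^{\fc}(-\eta)\,k^{\underline{j}} .
\]
For $|j|=3g-3+n$, the coefficient of $k^{\underline{j}}$ in this sum is
$r^g(r+1)^{3g-3+n+s}\int_{\Mbar_{g,n}}\psi^j$.
\end{theorem}

\begin{proof}
Put $\zeta(z)=2\sinh(z/2)$ and $\cS(z)=\zeta(z)/z$. Let $\cE_a(z)$ be the
operators of~\cite{OP} on the semi-infinite wedge space. They satisfy
$[\cE_a(z),\cE_b(w)]=\zeta(aw-bz)\,\cE_{a+b}(z+w)$. For $a>0$ the operator
$\cE_a(z)$ kills the vacuum, and $\cE_0(z)$ multiplies it by $1/\zeta(z)$.
By~\cite[section 4.1 and lemma 4.4]{KLS},
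\begin{equation}\label{eq:wedge}
\hs=\sum_{|t|=m,\ |e|=\chi}\ [z^e]\prod_{i=1}^n
\frac{(\mu_i-1)!\,\cS(z_i)^{-\mu_i-1}\cS(rz_i)^{t_i}}{t_i!\,(\mu_i-t_i-e_i)!}
\Big\langle\prod_{i=1}^n\cE_{rt_i-\mu_i}(z_i)\Big\rangle^{\circ},
\end{equation}
where $t,e\in\Z_{\geq0}^n$ and $m=|k|+s$. The formula for $\hm$ is the same,
with $(\mu_i-1)!/(\mu_i-t_i-e_i)!$ replaced by $(\mu_i+t_i+e_i-1)!/\mu_i!$ and
$\cS(z_i)^{-\mu_i-1}$ replaced by $\cS(z_i)^{\mu_i-1}$.

Fix $k$. The $a_i=rt_i-\mu_i$ are linear forms in $\eta$, and their proper
partial sums $a_I$ have constant signs on $\fc$. Connected correlators obey
the same commutation rule as the operators. A connected correlator of two or
more operators vanishes if the last index is non-negative. So we can
repeatedly move to the right an operator whose index is positive on $\fc$.
This expresses the correlator, on the closure of $\fc$, as a sum of terms
\[
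\frac{1}{\zeta(z_1+\dots+z_n)}\prod\zeta(a_Iz_J-a_Jz_I)
\]
with $n-1$ factors in the product, where $z_I=\sum_{i\in I}z_i$. For
$n\geq2$ the last factor is $\zeta(a_I\sum_iz_i)$, which is divisible by the
denominator. Thus the coefficients of the correlator are polynomials in
$\eta$.

The ratios of factorials in~\eqref{eq:wedge} are polynomials too, except that
they equal $1/\mu_i$ when $t_i=e_i=0$. In that case we may put $z_i=0$, and the
first factor that involves $i$ becomes $\pm\zeta(\mu_iz_J)$, which is
divisible by $\mu_i$. So $\hs$ is given by a polynomial $h_k(\eta)$ on the
closure of $\fc$.

This polynomial does not depend on the order of the operators, since it is
determined by Hurwitz numbers at a Zariski dense set of points. Put the $i$-th
operator first. Then only the terms with $a_i\geq0$ contribute, so
$t_i\geq k_i+1$. Hence $h_k$ is divisible by $(\mu_i-1)\cdots(\mu_i-k_i)$. The
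forms $\mu_i=rk_i+\eta_i$ are linearly independent, so these divisors are
coprime. Therefore $P_k(\eta)=h_k(\eta)/\prod\binom{\mu_i-1}{k_i}$ is a
polynomial. We define the polynomials $A_j^{\fc}$ by the triangular system
$P_k=\sum_{j\leq k}A_j^{\fc}\,k^{\underline{j}}$.

The substitution $\eta\mapsto-\eta$ changes the signs of $r$ and of all
$\mu_i$ and $a_i$. It turns~\eqref{eq:wedge} into the formula for $\hm$, up to
a sign $(-1)^{m+\chi-n}$ from the factorials and a sign $(-1)^{n-1}$ from the
correlator. It turns $\binom{\mu_i-1}{k_i}$ into
$(-1)^{k_i}\binom{\mu_i+k_i}{k_i}$. Hence
\[
\hm=(-1)^{n+s-1}\prod_i\binom{\mu_i+k_i}{k_i}\,P_k(-\eta).
\]

Finally, apply theorem~\ref{thm:main} at the points $\lambda\eta$ with
$\lambda=2,3,\dots$. It shows that the polynomial
$\lambda\mapsto A_j^{\fc}(\lambda\eta)$ is zero for $|j|>3g-3+n$, and that it
equals $(\lambda r)^g(\lambda r-1)^{3g-3+n+s}\int\psi^j$ for $|j|=3g-3+n$. It
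remains to put $\lambda=-1$.
\end{proof}

\begin{remark}\label{rem:open}
It is natural to expect that the coefficients $(-1)^{n+s-1}A_j^{\fc}(-\eta)$
are non-negative as well. We have not been able to prove this below the top
degree. The stratum $\cH_m$ has no evident analogue for negative $r$, because
the number $V$ of free poles becomes negative.
\end{remark}

\appendix

\section{Computations for small \texorpdfstring{$g$ and $n$}{g and n}}
\label{sec:examples}

In this appendix we compare the theorems with known values.

\subsection{The case \texorpdfstring{$(g,n)=(1,1)$}{(g,n)=(1,1)}}
Here $\eta=r$, $s=1$ and $\mu=r(k+1)$. Formula~\eqref{eq:wedge} gives
\[
h^{\circ,r,<}_{1;\mu}=\binom{\mu-1}{k}\,
\frac{r(r-1)^2\,k+(r-1)(r-2)(r+1)}{24}.
\]
The leading coefficient agrees with~\eqref{eq:top}. For $r\geq2$ the constant
term vanishes exactly when $r=2$, as~\eqref{eq:range} predicts. By
theorem~\ref{thm:monotone},
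\[
h^{\circ,r,\leq}_{1;\mu}=\binom{\mu+k}{k}\,
\frac{r(r+1)^2\,k+(r+1)(r+2)(r-1)}{24}.
\]
For $r=1$ this is the known value $\binom{2\mu}{\mu}(\mu-1)/12$,
see~\cite{DDM}.

\subsection{The case \texorpdfstring{$(g,n)=(2,1)$}{(g,n)=(2,1)}}
Let $r=2$. By~\eqref{eq:range} only $A_3$ and $A_4$ are non-zero, and
by~\eqref{eq:top} we have $A_4=4/1152$. The octagon has $21$ gluings of genus
two, which gives $A_3=1/80$. Hence
\[
h^{\circ,2,<}_{2;\,2k+2}=\binom{2k+1}{k}
\left(\frac{k^{\underline{4}}}{288}+\frac{k^{\underline{3}}}{80}\right).
\]
For $k=4$ this predicts $10\cdot126\cdot(1/12+3/10)=483$ gluings of genus two
of the decagon, in agreement with~\cite{HZ}.

\begin{thebibliography}{99}

\bibitem{ACEH} A.~Alexandrov, G.~Chapuy, B.~Eynard, J.~Harnad,
\emph{Weighted Hurwitz numbers and topological recursion},
Comm. Math. Phys. 375 (2020).

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
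\emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem{BCGGM1} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky,
M.~M\"oller, \emph{Compactification of strata of Abelian differentials},
Duke Math. J. 167 (2018).

\bibitem{BCGGM2} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky,
M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019).

\bibitem{BP} M.~Boggi, M.~Pikaart, \emph{Galois covers of moduli of curves},
Compositio Math. 120 (2000).

\bibitem{Bo1} C.~Boissy, \emph{Connected components of the strata of the
moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015).

\bibitem{Bo2} C.~Boissy, \emph{Moduli space of meromorphic differentials with
marked horizontal separatrices}, Adv. Math. (2020).

\bibitem{BGM} J.~Bouttier, E.~Guitter, G.~Miermont,
\emph{On quasi-polynomials counting planar tight maps}, arXiv:2203.14796.

\bibitem{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin,
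\emph{Topological recursion for Kadomtsev--Petviashvili tau functions of
hypergeometric type}, arXiv:2012.14723.

\bibitem{CFF} G.~Chapuy, V.~F\'eray, \'E.~Fusy, \emph{A simple model of trees
for unicellular maps}, J. Combin. Theory Ser. A 120 (2013).

\bibitem{CSS} M.~Costantini, A.~Sauvaget, J.~Schmitt, \emph{Integrals of
$\psi$-classes on twisted double ramification cycles and spaces of
differentials}, arXiv:2112.04238.

\bibitem{DDM} N.~Do, A.~Dyer, D.~Mathews, \emph{Topological recursion and a
quantum curve for monotone Hurwitz numbers}, arXiv:1408.3992.

\bibitem{DM} N.~Do, D.~Manescu, \emph{Quantum curves for the enumeration of
ribbon graphs and hypermaps}, Commun. Number Theory Phys. 8 (2014).

\bibitem{DOPS} P.~Dunin-Barkowski, N.~Orantin, A.~Popolitov, S.~Shadrin,
\emph{Combinatorics of loop equations for branched covers of sphere},
Int. Math. Res. Not. (2018).

\bibitem{Ey} B.~Eynard, \emph{Invariants of spectral curves and intersection
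theory of moduli spaces of complex curves}, Commun. Number Theory Phys. 8
(2014).

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer,
1998.

\bibitem{GKN} S.~Grushevsky, I.~Krichever, C.~Norton, \emph{Real-normalized
differentials: limits on stable curves}, Russian Math. Surveys 74 (2019).

\bibitem{HKL} M.~A.~Hahn, R.~Kramer, D.~Lewanski, \emph{Wall-crossing formulae
and strong piecewise polynomiality for mixed Grothendieck dessins d'enfant,
monotone, and double simple Hurwitz numbers}, Adv. Math. 336 (2018).

\bibitem{HZ} J.~Harer, D.~Zagier, \emph{The Euler characteristic of the moduli
space of curves}, Invent. Math. 85 (1986).

\bibitem{Joh} P.~Johnson, \emph{Double Hurwitz numbers via the infinite
wedge}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles
in positive characteristic}, Ann. of Math. 149 (1999).

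\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{KLS} R.~Kramer, D.~Lewanski, S.~Shadrin, \emph{Quasi-polynomiality of
monotone orbifold Hurwitz numbers and Grothendieck's dessins d'enfants},
arXiv:1610.08376.

\bibitem{KPS} R.~Kramer, A.~Popolitov, S.~Shadrin, \emph{Topological recursion
for monotone orbifold Hurwitz numbers: a proof of the Do--Karev conjecture},
Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022).

\bibitem{OP} A.~Okounkov, R.~Pandharipande, \emph{Gromov--Witten theory,
Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).

\bibitem{WY} Z.~Wang, C.~Yang, \emph{On $\mathbb{N}$-coefficient binomial
polynomiality of Hurwitz numbers and generalized dessin counting},
arXiv:2408.03212.

\end{thebibliography}

\end{document}
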